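\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\Dol}{\mathfrak D}
\newcommand{\Dolcov}{\widetilde{\mathfrak D}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\W}{\mathfrak W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fj}{\mathfrak j}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
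\newcommand{\cY}{\mathcal Y}
\newcommand{\sz}{\mathsf z}
\newcommand{\sw}{\mathsf w}
\newcommand{\ep}{\epsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}

\title[Mirror symmetry for all DQ-modules]{Homological mirror symmetry for hypertoric varieties: the full category of DQ-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McBreen and Webster matched coherent sheaves on the central fiber of an additive hypertoric variety with a category generated by finitely many DQ-modules on a Dolbeault hypertoric manifold $\Dol$. They asked for the mirror of the category of all DQ-modules. We show that it is the derived category of coherent sheaves on an explicit commutative deformation of $\Dol$. There is no condition on supports, on monodromy or on the quantization parameter, and the combinatorial data need not be unimodular.

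This equivalence is one case of a duality which exchanges the two parameters in a family of deformations of $\Dol$. It identifies the DQ-modules supported on the core with a direct sum of categories of sheaves on additive hypertoric varieties. The equivalence of McBreen and Webster, with scalars extended to $\C((\hbar))$, sits inside one summand.
\end{abstract}

\maketitle

\section{Introduction}

A subtorus $T\subset D=(\C^*)^n$ of codimension $d$ determines several holomorphic symplectic spaces of dimension $2d$. One is the {\bf additive hypertoric variety} $\fM$, which resolves an affine cone with vertex $o$. Another is the {\bf Dolbeault hypertoric manifold} $\Dol_\zeta$ of Hausel and Proudfoot, which depends on a generic stability parameter $\zeta$. It is a degenerating family of Lagrangian abelian varieties over a neighborhood $B$ of $0\in\C^d$. Its central fiber $\mathfrak C$, the {\bf core}, is a union of toric varieties. When $T$ is not unimodular, we regard $\fM$ and $\Dol_\zeta$ as orbifolds.

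McBreen and Webster \cite{MW} constructed a deformation quantization $\cO^\hbar_\phi$ of $\Dol_\zeta$, and a simple module $\mathcal L_m$ for each component of the core. Their main theorem identifies the category generated by these modules with $D^b\Coh(\fM)_o$, the category of complexes supported over $o$. It requires $T$ to be unimodular and the parameter $\phi$ to satisfy an integrality condition. The sequel by Gammage, McBreen and Webster \cite{GMW} computes the wrapped Fukaya category of a multiplicative hypertoric variety, using microlocal sheaves on $\mathfrak C$. In both papers the sheaves live on the core. The question of finding a mirror for all DQ-modules on $\Dol_\zeta$ is raised at the start of \cite[\S4]{MW}. We answer it here.

Put $\OO=\C[[\hbar]]$ and $\K=\C((\hbar))$. Fix a moment map level $\lambda\in\hbar\ft^*[[\hbar]]$. For each pair $\ep=(\ep_1,\ep_2)$ of elements of $\hbar\OO$ we define a sheaf of $\OO$-algebras $\A_\ep$ deforming the structure sheaf of $\Dol_\zeta$. In the basic case $n=d=1$, the universal cover of $\Dol_\zeta$ has a chart for each $j\in\half+\Z$, and on this chart the relations are
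\[
x_jy_j-y_jx_j=\ep_1,\qquad \half(x_jy_j+y_jx_j)=q+j\ep_2 .
\]
For $\lambda=-\hbar\phi$, the algebra $\A_{(\hbar,0)}[\hbar^{-1}]$ is $\cO^\hbar_\phi$. The algebra $\A_{(0,\hbar)}$ is commutative. We write $\check\Dol_\eta=(\Dol_\eta,\A_{(0,\hbar)})$ for the resulting formal deformation of a complex orbifold.

\begin{itheorem}\label{thmA}
Let $T\subset D$ be any subtorus, and let $\zeta,\eta$ be generic. For all $\lambda$, $\ep_1$ and $\ep_2$ there is an $\OO$-linear equivalence
\[
\Psi\colon D^b_{\rm coh}(\Dol_\eta,\A_{(-\ep_2,\ep_1)})\longrightarrow D^b_{\rm coh}(\Dol_\zeta,\A_{(\ep_1,\ep_2)}).
\]
The same holds over every open subset of $B$, and for the derived categories of good modules after inverting $\hbar$. In particular, the derived category of all coherent DQ-modules on $\Dol_\zeta$ is
\[
D^b_{\rm coh}(\Dol_\zeta,\A_{(\hbar,0)})\simeq D^b\Coh(\check\Dol_\eta).
\]
\end{itheorem}

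The additive hypertoric variety appears in $\check\Dol_\eta$ once $\hbar$ is inverted. Let $\mathsf B$ be the set of closed points $c\in\mathbb A^n_\K$ with $c|_\ft=\lambda$ whose coordinates have positive valuation. The character lattice $\Gamma\subset\Z^n$ of $G=D/T$ acts on $\mathsf B$ by $c\mapsto c+\hbar\gamma$. To each $c$ we attach in Section \ref{sec:additive} an additive hypertoric orbifold $\fM^c$ over $\K$, with a $G$-moment map $q$. Let $D^b_{\rm prop}\Coh(\fM^c)_c$ be the category of complexes whose support is proper and lies in $q^{-1}(c)$.

\begin{itheorem}\label{thmB}
The derived category of good $\A_{(\hbar,0)}[\hbar^{-1}]$-modules on $\Dol_\zeta$ with support in the core is equivalent to
\[
\bigoplus_{c\in\mathsf B/\Gamma}D^b_{\rm prop}\Coh(\fM^c)_c .
\]
\end{itheorem}

Now take $\phi=(\half,\dots,\half)$, as in \cite{MW}, and $c=-\hbar\phi$. Then $\fM^c=\fM_\K$.

\begin{itheorem}\label{thmC}
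The equivalence of Theorem \ref{thmB} identifies $D^b\Coh(\fM_\K)_o$ with the triangulated category generated by the modules $\mathcal L_m$. It matches the $t$-structure defined by the tilting bundle attached to $\zeta$ with the standard $t$-structure on DQ-modules.
\end{itheorem}

For unimodular $T$, this is the main theorem of \cite{MW} with scalars extended to $\K$. (That paper uses an equivariant structure to cut the coefficients down to $\C$.) We do not treat the Hodge-theoretic refinement of \cite[\S5]{MW}.

The functor $\Psi$ is a Fourier--Mukai transform, and several ideas in its construction have precedents. Modulo $\hbar$ it extends Mukai's equivalence \cite{Mu} over singular fibers, as Arinkin \cite{Ar2} and Melo, Rapagnetta and Viviani \cite{MRV} did for compactified Jacobians. Fourier transforms of quantized integrable systems go back to Arinkin's thesis \cite{Ar1}; see also \cite{BBP}. Arinkin, Block and Pantev \cite{ABP} show abstractly that quantizations can be transported across Fourier--Mukai equivalences, and Petit \cite{Pe} tests such equivalences modulo $\hbar$. Rains \cite{Ra} found derived equivalences mixing commutative and noncommutative parameters for rational elliptic surfaces. Our contribution is an explicit deformed kernel, valid to all orders and over all fibers. It identifies the mirror, shows that it is commutative, and locates $\fM$ inside it.

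\section*{Detailed outline of the argument}

\subsubsection*{Part 1: The Poincar\'e module}
Section \ref{sec:def} covers $\Dolcov_\zeta$, the $\Gamma$-cover of $\Dol_\zeta$, by charts indexed by the faces of a periodic hyperplane arrangement. It then defines $\A_\ep$ on these charts. In Section \ref{sec:poincare} we write down the kernel in one variable and descend its exterior powers. Modulo $\hbar$, the convolution of two such kernels is computed by a cellular complex. Each graded piece of this complex computes the compactly supported cohomology of an open convex set, and Theorem \ref{thmA} follows. This use of a periodic arrangement is inspired by the cellular resolutions of \cite{BPS}.

\subsubsection*{Part 2: Modules supported on the core}
In Section \ref{sec:core} we use an algebraic model $\cY$ of the cover of $\check\Dol_\eta$. After inverting $\hbar$, every sheaf supported on the core comes from a properly supported sheaf on $\cY$. This gives Theorem \ref{thmB}. Evaluating the kernel on these sheaves gives Theorem \ref{thmC}.

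\section{Dolbeault hypertoric orbifolds and their deformations}\label{sec:def}

\subsection{The basic building block}
Let $\HH=\half+\Z$. For $v\in\R$ let
\[
I(v)=\{m\in\Z : |m-v|\le\half\}.
\]
This set has two elements if $v\in\HH$, and one otherwise. Let $R=\OO[q]$, with fraction field $F$. For $a,m\in\Z$ put
\[
[a,m]=\prod_{i,j}(q+i\ep_1+j\ep_2)^{\sgn(am)}\in F,
\]
where $i\in\HH$ lies between $0$ and $a$, and $j\in\HH$ lies between $0$ and $m$. Modulo $\hbar$ this is $q^{am}$.

Let $A^\circ=\bigoplus_{a\in\Z}t^aF$ be the algebra with relation $f(q)t=tf(q+\ep_1)$. Put $t_m=t[1,m]$. By induction on $|a|$ we have
\begin{equation}\label{eq:power}
t_m^a=t^a[a,m].
\end{equation}

\begin{definition}
For $m\in\Z$ let $A_m=\bigoplus_a t_m^aR$. For $v\in\R$ let $A_v=\bigcap_{m\in I(v)}A_m$.
\end{definition}

Suppose $v=m+\half$. The ratio $[a,m+1]/[a,m]$ lies in $R$ for $a\ge0$, and its inverse lies in $R$ for $a\le0$. So $A_v$ is generated by $x=t_m^{-1}$ and $y=t_{m+1}$, which satisfy
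\[
xy=q+v\ep_2+\half\ep_1,\qquad yx=q+v\ep_2-\half\ep_1 .
\]
Thus $A_v$ is the Weyl algebra with $[x,y]=\ep_1$, and $A_m=A_v[x^{-1}]$, $A_{m+1}=A_v[y^{-1}]$.

We need two symmetries. The automorphism $\tau$ of $A^\circ$ with $\tau(q)=q+\ep_2$ and $\tau(t)=t_1$ sends $t_m$ to $t_{m+1}$, and hence $A_v$ to $A_{v+1}$. There is also an anti-isomorphism, fixing $q$ and $t$, onto the algebra with parameters $(-\ep_1,\ep_2)$. It preserves each $t_m$ and commutes with $\tau$.

The varieties $\W_v=\Spec(A_v/\hbar)$ glue to the toric surface $\W$ of \cite[\S4.1]{MW}. Each $t_m=tq^m$ extends to a map $\W\to\mathbb P^1$, and $\W_{m+1/2}=\{t_m\ne0,\ t_{m+1}\neq\infty\}$. In particular $\W$ is separated. The fiber $q^{-1}(0)$ is a chain of projective lines with coordinates $t_m$. To each order in $\hbar$, the transition maps and $\tau$ are given by differential operators. So the Moyal products on the charts glue to a $\tau$-equivariant sheaf of algebras $\widehat\A$ on $\W^\an$.

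\subsection{The quotient orbifold}
Let $V=\Gamma\otimes\R\subset\R^n$ and $V_\zeta=\zeta+V$ for $\zeta\in\R^n$. The conditions $v_i\in\HH$ define a $\Gamma$-periodic hyperplane arrangement in $V_\zeta$, all of whose faces are bounded. (This is the arrangement of \cite{MW}, shifted by $\half$ in each coordinate.) We call $\zeta$ {\bf generic} if for each $v\in V_\zeta$ the coordinates in
\[
J(v)=\{i : v_i\in\HH\}
\]
are linearly independent on $V$. Equivalently, $\ft_\R\cap\R^{J(v)}=0$, where $\ft_\R=V^\perp$. All stability parameters below are generic.

For $v\in\R^n$ put $I(v)=\prod I(v_i)$, $A_v=\bigotimes_\OO A_{v_i}$ and $\W_v=\prod\W_{v_i}$. Let $B=\{q\in V_\C : |q_i|<1\text{ for all }i\}$, and define
\[
Z_v=\W_v\cap q^{-1}(B),\qquad U_v=[Z_v/T],\qquad \Dolcov_\zeta=\bigcup_{v\in V_\zeta}U_v .
\]
The chart $U_v$ depends only on the face containing $v$, and the charts of the vertices cover $\Dolcov_\zeta$.

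Let $v$ be a vertex and $J=J(v)$. For $i\notin J$ let $m_i$ be the integer nearest to $v_i$, so that $t_{m_i}$ is a unit in the $i$th factor. The projection $T\to(\C^*)^{J^c}$ is an isogeny, with kernel $T_J$. On $V_\C$ the $q_i$ with $i\notin J$ are linear functions of the others. Setting the units $t_{m_i}$ equal to $1$ therefore identifies $U_v$ with an open subset of $[\C^{2d}/T_J]$. We call this chart the {\bf slice} at $v$.

\begin{lemma}\label{lem:orbifold}
The orbifold $\Dolcov_\zeta$ is Hausdorff. The lattice $\Gamma$ acts, through the maps $\tau^\gamma$, freely and properly discontinuously on its coarse space. The quotient $\Dol_\zeta=\Dolcov_\zeta/\Gamma$ is proper over $B$.
\end{lemma}

\begin{proof}
This is the Kempf--Ness argument. On $\{|q|<1\}\subset\W$ consider the continuous function
\[
\mu=\frac12+\sum_{m\ge1}\frac{|t_m|^2}{1+|t_m|^2}-\sum_{m\le0}\frac1{1+|t_m|^2}.
\]
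The map $\tau$ shifts $\mu$ by $1$, and the translates of $\{|x|,|y|\le1\}$ cover. So $(\mu,q)$ is a proper map to $\R\times\{|q|<1\}$. Unless $z$ is a node, $\mu$ increases strictly along the orbit $\R_{>0}z$. In all cases the closure of $\mu(\R_{>0}z)$ is $\{v : z\in\W_v\}$.

Let $z\in Z_v$ for some $v\in V_\zeta$. By genericity we can move $v$ within $V_\zeta$ so that $v_i\in\mu(\R_{>0}z_i)$ for all $i$. Consider the function
\[
\xi\mapsto\sum_i\int_0^{\xi_i}\big(\mu(e^rz_i)-v_i\big)\,dr
\]
on $\ft_\R$. Its $i$th term vanishes if $z_i$ is a node, and is strictly convex and proper in $\xi_i$ otherwise. By genericity the sum is strictly convex and proper. So there is a unique $\xi$ with $\mu(e^\xi z)\in V_\zeta$, and it depends continuously on $z$.

It follows that $T$ acts properly. The coarse space is the quotient of $\{\mu\in V_\zeta,\ q\in B\}$ by the compact form of $T$. It maps properly and $\Gamma$-equivariantly to $V_\zeta\times B$, which gives the remaining claims.
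\end{proof}

We write $\nu\colon\Dolcov_\zeta\to\Dol_\zeta$ for the covering map. For unimodular $T$, this is the description of the Dolbeault manifold as a GIT quotient in \cite[\S4.1]{MW}.

\subsection{Quantum Hamiltonian reduction}
Let $\fj\subset\OO[q_1,\dots,q_n]$ be the ideal generated by the elements $\langle\xi,q\rangle-\lambda(\xi)$ for $\xi\in\ft$, and let $S$ be the quotient ring. The algebra $A_v$ is $\Z^n$-graded by powers of $t$. We call an $A_v$-module {\bf equivariant} if it has a compatible grading by the character group $\Z^n/\Gamma$ of $T$, and $\langle\xi,q\rangle$ acts in degree $\chi$ by $\lambda(\xi)+\ep_1\chi(\xi)$.

Let $M$ be finitely generated and equivariant. Over the unit polydisc, the sheaf $\widehat\A^{\boxtimes n}\otimes_{A_v}M$ is supported on $Z_v$. Its $T$-invariant sections, taken \'etale locally, form a sheaf $M^\an$ on $U_v$. This is quantum Hamiltonian reduction as in \cite{KR}.

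\begin{definition}
Let $\A_\ep$ be the sheaf of algebras on $\Dolcov_\zeta$ glued from the sheaves $(A_v/A_v\fj)^\an$. For $\gamma\in\Gamma$, the map $\tau^\gamma$ shifts $q$ by $\ep_2\gamma$ and so preserves $\fj$. Hence $\A_\ep$ descends to $\Dol_\zeta$.
\end{definition}

The anti-isomorphism above gives
\begin{equation}\label{eq:op}
\A_{(\ep_1,\ep_2)}^{\rm op}\cong\A_{(-\ep_1,\ep_2)}.
\end{equation}
For $\ep=(\hbar,0)$ the transition map is $(x,y)\mapsto(y^{-1},yxy)$, and $q$ has Weyl symbol $xy$. So for $\lambda=-\hbar\phi$ we recover the quantization of \cite[\S4.5]{MW}. That paper also adjoins $\hbar^{1/2}$, which plays no role here.

On the slice at a vertex $v$, the sheaf $\A_\ep$ is $\cO[[\hbar]]$ with the Moyal product $[x_i,y_i]=\ep_1$, and
\[
M^\an=\A_\ep\otimes_{\bar A_v}\bar M,\qquad\text{where}\quad \bar A_v=\bigotimes_{i\in J}A_{v_i},\quad \bar M=M\Big/\sum_{i\notin J}(t_{m_i}-1)M .
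\]
The units $t_{m_i}$ have independent degrees in $\Z^n/\Gamma$, so $M\mapsto\bar M$ is exact. By the local criterion for flatness, $\A_\ep$ is flat over $\bar A_v$. Thus $M\mapsto M^\an$ is an exact functor to coherent modules. Modulo $\hbar$ it is ordinary descent and analytification.

We write $D^b_{\rm coh}$ for bounded complexes with coherent cohomology. Following \cite[\S2.3]{KS}, a coherent $\A_\ep[\hbar^{-1}]$-module is {\bf good} if it has a coherent $\A_\ep$-lattice over each relatively compact open set. The derived category of good modules is the category of bounded complexes with good cohomology.

\section{The Poincar\'e module}\label{sec:poincare}

\subsection{The kernel in one variable}
Let $A'^\circ$, $A'_w$ and $\tau'$ be defined as above with $\ep_1$ and $\ep_2$ exchanged, and with generator $u$ in place of $t$. Thus $u_l^b=u^b[l,b]$. Regard $A^\circ$ and $A'^\circ$ as right $F$-modules, and put
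\[
P^\circ=A^\circ\otimes_FA'^\circ=\bigoplus_{a,b\in\Z}(t^a\otimes u^b)F .
\]
It carries left actions of $A^\circ$ and $A'^\circ$ and a right action of $F$. These three actions commute.

\begin{definition}
For $m,l\in\Z$ let
\[
P_{m,l}=\bigoplus_{a,b}(t^a\otimes u^b)\,\frac{[a,m]\,[l,b]}{[l,m]}\,R .
\]
For $v,w\in\R$ let $P_{v,w}$ be the intersection of the $P_{m,l}$ over $m\in I(v)$ and $l\in I(w)$.
\end{definition}

By \eqref{eq:power}, $P_{m,l}$ is the $A_m\otimes A'_l$-module generated by $t^l\otimes1$. It is also generated by $1\otimes u^m$.

\begin{lemma}\label{lem:P}\hfill
\begin{enumerate}
\item The module $P_{v,w}$ is free over $A_v$ and over $A'_w$. More precisely,
\[
P_{v,w}=\bigoplus_b A_v\cdot\big(t^{l(b)}\otimes u_{l(b)}^b\big)=\bigoplus_a A'_w\cdot\big(t_{m(a)}^a\otimes u^{m(a)}\big).
\]
Here $l(b)$ is $\max I(w)$ if $b>v$, and $\min I(w)$ otherwise. Likewise $m(a)$ is $\max I(v)$ if $a>w$, and $\min I(v)$ otherwise.
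\item If $I(v')\subset I(v)$, then $P_{v',w}=A_{v'}\otimes_{A_v}P_{v,w}$. The same holds in the second variable.
\item The formulas $\alpha\otimes\beta\mapsto\tau(\alpha)\otimes\beta u$ and $\alpha\otimes\beta\mapsto\alpha t\otimes\tau'(\beta)$ define commuting automorphisms of $P^\circ$. They carry $P_{v,w}$ to $P_{v+1,w}$ and $P_{v,w+1}$ respectively.
\item The module $P_{v,w}$ is finitely generated over $A_v\otimes A'_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In degree $(a,b)$, the generator of $P_{m,l+1}$ divided by that of $P_{m,l}$ is
\[
\prod_j\big(q+(l+\half)\ep_1+j\ep_2\big)^{\sgn(b-m)},
\]
where $j\in\HH$ lies between $m$ and $b$. If $b>v$, then $b\ge m$ for all $m\in I(v)$. Otherwise $b\le m$ for all $m\in I(v)$. So in $u$-degree $b$, the intersection over $l$ is attained at $l=l(b)$, for every $m\in I(v)$. The part of $P_{m,l}$ of $u$-degree $b$ is $A_mt^l\otimes u_l^b$. Intersecting over $m$ gives the first formula. The second is symmetric.

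(2) The same choice of $l(b)$ is valid for $v'$, so the two modules have the same basis.

(3) The first map is well defined because $f(q)u=uf(q+\ep_2)$. It is $\tau$-semilinear and $A'^\circ$-linear, and sends $1\otimes u^m$ to $1\otimes u^{m+1}$. So it carries $P_{m,l}$ to $P_{m+1,l}$. The second map is symmetric. Both composites are semilinear for $\tau\otimes\tau'$ and send $1\otimes1$ to $(t\otimes u)[1,1]$, so they agree.

(4) By (2) and (3) we may take $v=w=\half$. Then (1) shows that $1\otimes1$ and $t\otimes u_1$ generate.
\end{proof}

\subsection{Descent of the kernel}
For $v\in V_\zeta$ and $w\in V_\eta$ let $P_{v,w}=\bigotimes_\OO P_{v_i,w_i}$. It is a free right module over $\OO[q_1,\dots,q_n]$, so $P_{v,w}/P_{v,w}\fj$ is flat over $\OO$. In degree $(a,b)$, the two left actions of $q$ are right multiplication by $q+\ep_1a$ and by $q+\ep_2b$. Hence this quotient is an equivariant $A_v\otimes A'_w$-module for the torus $T\times T$.

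By Lemma \ref{lem:P}(2) and (4), the sheaves $(P_{v,w}/P_{v,w}\fj)^\an$ glue to a coherent module on $\Dolcov_\zeta\times\Dolcov_\eta$. The action of $\Gamma\times\Gamma$ from Lemma \ref{lem:P}(3) preserves $\fj$ and the grading by characters of $T\times T$. So this module descends.

\begin{definition}
The {\bf Poincar\'e module} $\cP$ is the resulting coherent $\A_{(\ep_1,\ep_2)}\boxtimes\A_{(\ep_2,\ep_1)}$-module on $\Dol_\zeta\times\Dol_\eta$. Using \eqref{eq:op}, we put
\[
\Psi(\cN)=Rp_{1*}\big(\cP\otimes^L_{\A_{(-\ep_2,\ep_1)}}\cN\big).
\]
\end{definition}

The module $\cP$ has no $\hbar$-torsion and is supported on $\Dol_\zeta\times_B\Dol_\eta$.

\subsection{The classical limit}
In this subsection everything is reduced modulo $\hbar$. Products and inequalities of vectors are taken coordinatewise. By Lemma \ref{lem:P}(1), the reduction of $P_{v,w}$ does not depend on $\ep$. It has a basis of monomials
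\begin{equation}\label{eq:monomials}
t^au^bq^c\quad\text{with}\quad c\ge ma+lb-ml\quad\text{for all }m\in I(v),\ l\in I(w).
\end{equation}
Write $\cP_0$ for the corresponding sheaf.

Inversion $u\mapsto u^{-1}$ sends the chart $w$ to the chart $-w$, and identifies $\Dol_{-\eta}$ with $\Dol_\eta$. It turns the Poincar\'e sheaf on $\Dol_{-\eta}\times\Dol_\zeta$ into a sheaf $\mathcal Q_0$ on $\Dol_\eta\times\Dol_\zeta$. The modules $Q_{w,v}$ of this sheaf are given by \eqref{eq:monomials} with $+ml$ in place of $-ml$.

The convolution of these two sheaves is controlled by the following lemma.

\begin{lemma}\label{lem:convex}
Let $w,w'\in V_\eta$ and $b,b',c\in\Z^n$. For $m\in\Z$ put
\[
\kappa_i(m)=\max_{l\in I(w_i)}l(b_i+m)+\max_{l'\in I(w'_i)}l'(b'_i-m).
\]
The set
\[
\Pi=\{v\in V_\zeta : \kappa_i(m)\le c_i\text{ for all $i$ and all }m\in I(v_i)\}
\]
is open and convex. It is nonempty if and only if for each $i$ there is an integer $m$ with $\kappa_i(m)\le c_i$.
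\end{lemma}

\begin{proof}
Each $\kappa_i$ is convex, so the integers $m$ with $\kappa_i(m)\le c_i$ form an interval $[m_-,m_+]$. The condition on $v_i$ is then that it lie in the open interval $\Pi_i=(m_--\half,m_++\half)$. This proves the first claim. It remains to show that $\Pi\ne\emptyset$ when all the $\Pi_i$ are nonempty.

The slopes of $\kappa_i$ have the form $l-l'$. If $w_i>w'_i$, they are all nonnegative, so $\Pi_i$ is unbounded below. If $w_i<w'_i$, then $\Pi_i$ is unbounded above. If $w_i=w'_i\notin\HH$, then $\kappa_i$ is constant and $\Pi_i=\R$.

The remaining indices lie in $J(w)$. These coordinates are independent on $V$, because $\eta$ is generic. So there is $v\in V_\zeta$ with $v_i\in\Pi_i$ for all the remaining indices. Since $w'-w\in V$, the point $v+r(w'-w)$ lies in $\Pi$ for $r\gg0$.
\end{proof}

\begin{proposition}\label{prop:classical}
Let $\Delta$ be the diagonal of $\Dol_\eta$. Locally on the coarse space of $\Dol_\eta\times\Dol_\eta$, the convolution $\mathcal Q_0\circ\cP_0$ is isomorphic to $\Delta_*\cO[-d]$.
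\end{proposition}

\begin{proof}
We pull back to $\Dolcov_\eta\times\Dolcov_\eta$ and work over $U_w\times U_{w'}$, for vertices $w,w'$.

\emph{Step 1: the integrand.} By Lemma \ref{lem:P}(1) there are no higher Tor sheaves. So the integrand is a sheaf $\mathcal F$, given over $U_v$ by $N_v\otimes_{\C[q]}S$, where $N_v=Q_{w,v}\otimes_{A_v}P_{v,w'}$. Tensoring with a flat module commutes with finite intersections. Applying this twice, and using Lemma \ref{lem:P}(2), we find
\[
N_v=\bigcap_{m,l,l'}Q_{l,m}\otimes_{A_m}P_{m,l'},
\]
where $m\in I(v)$, $l\in I(w)$ and $l'\in I(w')$. Thus $N_v$ has a basis of monomials $t^au^bu'^{b'}q^c$ with
\begin{equation}\label{eq:N}
c\ge ma+l(b+m)+l'(b'-m)\quad\text{for all such }m,l,l'.
\end{equation}
A deck transformation $\gamma$ of the middle factor acts by $(a,b,b',c)\mapsto(a,b-\gamma,b'+\gamma,c+a\gamma)$.

\emph{Step 2: a cellular complex.} For $z\in\Dolcov_\zeta$, the set of $v\in V_\zeta$ with $z\in U_v$ is a nonempty closed convex union of faces. So the cellular chain complex with terms $\bigoplus_{\dim\sigma=k}\C_{U_\sigma}$ is a $\Gamma$-equivariant resolution of the constant sheaf.

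Let $\Omega$ be a Stein open subset of the slice of $U_w\times U_{w'}$. The orbifolds $U_\sigma\times\Omega$ have Stein coarse spaces, so $\mathcal F$ has no higher cohomology on them. Hence $R\Gamma(\Dol_\zeta\times\Omega,\mathcal F)$ is computed by the cellular cochain complex
\[
C^k(\Omega)=\Big(\bigoplus_{\dim\sigma=k}\mathcal F(U_\sigma\times\Omega)\Big)_\Gamma .
\]
Here we have identified invariants of the product with coinvariants of the sum. This is valid because $\Gamma$ acts freely on the faces, with finitely many orbits.

\emph{Step 3: weights.} The torus $G$ acts on this complex of Fr\'echet spaces, through the degree $a\in\Gamma$. Averaging over its compact form gives orthogonal $\cO$-linear projectors onto the weight spaces.

Each cohomology sheaf $\mathcal H$ is coherent, by Grauert's theorem. A fiber of $\mathcal H$ is a finite dimensional quotient of the space of cocycles by the image of a continuous map. That image is therefore closed, and the fiber is a finite sum of weight spaces. By Nakayama's lemma, $\mathcal H$ is the locally finite sum of its weight subsheaves.

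A holomorphic function of weight $a$ on a chart is a fixed monomial times a holomorphic function of $q$ and of the point of $\Omega$. Using a graded presentation of $N_\sigma$, we conclude that the weight $a$ part of $C^\bullet$ is the analytification of the corresponding algebraic complex.

\emph{Step 4: weight zero.} Let $\widetilde C^k$ be the part of $\bigoplus_{\dim\sigma=k}N_\sigma$ with $a=0$. This complex is graded by $(b,b',c)$. By \eqref{eq:N}, each graded piece is the compactly supported cellular cochain complex of the set $\Pi$ of Lemma \ref{lem:convex}. Its cohomology is $\C[-d]$ if $\Pi\neq\emptyset$, and zero otherwise. So summation over the chambers is a quasi-isomorphism $\widetilde C^\bullet\to L[-d]$, where $L$ is spanned by the monomials with $\Pi\ne\emptyset$.

By Lemma \ref{lem:convex}, $\Pi\neq\emptyset$ exactly when $u^{b+b'}q^c$ is the product of a monomial in $A'_w$ and a monomial in $A'_{w'}$. Since $\W$ is separated, these products span $\C[\W_w\cap\W_{w'}]$. Writing $g=u'/u$, we get
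\[
L=\C[\W_w\cap\W_{w'}]\otimes\C[g_1^{\pm1},\dots,g_n^{\pm1}].
\]
The bounded complex $\widetilde C^\bullet$ and the module $L$ are flat over $\C[q]$, so we may tensor with $S$. The group $\Gamma$ acts freely on the degrees $(b,b')$, so taking coinvariants is exact.

On $L$, the element $\gamma$ acts by multiplication by $g^\gamma$, and the equations $g^\gamma=1$ define $T\subset D$. So the weight zero cohomology is the structure sheaf of $(Z_w\cap Z_{w'})\times T$, pushed forward along $(z,g)\mapsto(z,gz)$. This map is the pullback to $Z_w\times Z_{w'}$ of the diagonal of $\Dolcov_\eta$.

Finally, a deck transformation $\gamma$ of the last factor shifts $a$ by $\gamma$. So the other weights give the translates of the diagonal, each exactly once. By Lemma \ref{lem:orbifold} these are disjoint, and their union is the preimage of $\Delta$.
\end{proof}

\subsection{An equivalence of categories}
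Write $\gr=\C\otimes^L_\OO-$. We use three facts from \cite[\S\S1.4--1.6]{KS}, which are local and so hold on orbifolds. Coherent complexes are cohomologically complete. A bounded cohomologically complete complex is coherent if its $\gr$ is. A morphism of coherent complexes is an isomorphism if its $\gr$ is.

Consider Hausdorff orbifolds $X_i$, proper over $B$, with DQ-algebras $\A_i$. A {\bf kernel} is a bounded coherent complex of $\A_1\boxtimes\A_2^{\rm op}$-modules supported on $X_1\times_BX_2$. We write $\circ$ for convolution \cite[\S3.1]{KS}.

\begin{lemma}\label{lem:kernels}\hfill
\begin{enumerate}
\item Convolution with a kernel preserves coherence and commutes with $\gr$.
\item There is a natural map $\cK_1\circ(\cK_2\circ\cN)\to(\cK_1\circ\cK_2)\circ\cN$. It is an isomorphism when $\cN$ is coherent.
\item Suppose that $X_1=X_2$, and that $\gr\cK\cong\Delta_*\cO$ locally on the coarse space. Then $\cK\circ-$ is an exact equivalence from $\A_2$-modules to $\A_1$-modules, and it matches the coherent ones.
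\end{enumerate}
\end{lemma}

\begin{proof}
For manifolds, (1) and (2) are in \cite[\S\S3.1--3.2]{KS}. We recall the argument to see that it applies to orbifolds. Locally the integrand has a finite resolution by sums of copies of $\cO[[\hbar]]$. So it is cohomologically complete, and so is its direct image. The functor $\gr$ commutes with direct image, and $\gr$ of the convolution is coherent by Grauert's theorem. This proves (1).

The map in (2) is the topological projection formula, followed by the map from the algebraic to the completed tensor product. Its $\gr$ is the usual base change isomorphism for coherent sheaves. Both sides are coherent by (1), so it is an isomorphism.

In (3), Nakayama's lemma shows that $\cK$ is a sheaf without $\hbar$-torsion. Work on a chart $[U/H]$, with quotient map $\pi\colon U\to U/H$. Modules over $\A_i$ are the same as modules over $\pi_*\A_i\rtimes H$. The sheaf $\cK$ becomes a complete bimodule whose reduction is the regular bimodule of $\pi_*\cO\rtimes H$. A local lift of the unit is then a basis for both the left and the right module structure. So the bimodule is invertible, and the functor is locally restriction along an isomorphism of rings.
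\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\ep^\vee=(-\ep_2,\ep_1)$. Poincar\'e modules give three consecutive functors between the derived categories of
\[
(\Dol_{-\zeta},\A_{-\ep})\longrightarrow(\Dol_\eta,\A_{\ep^\vee})\xrightarrow{\ \Psi\ }(\Dol_\zeta,\A_\ep)\longrightarrow(\Dol_{-\eta},\A_{-\ep^\vee}).
\]
By Proposition \ref{prop:classical} and Lemma \ref{lem:kernels}, the composite of the first two is an equivalence, and so is the composite of the last two. Hence $\Psi$ has a left and a right inverse, and is an equivalence. The argument applies unchanged over an open subset of $B$.

The functors commute with inverting $\hbar$, because the supports of the kernels are proper over each factor. Locally over $B$, a good complex is a finite extension of shifts of modules $\cN[\hbar^{-1}]$ with $\cN$ coherent. So the functors preserve goodness, and the map of Lemma \ref{lem:kernels}(2) is an isomorphism for good complexes. The same argument therefore applies to them.
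\end{proof}

\begin{example}
Let $l\in I(w)$ for some $w\in V_\eta$. Setting $u_{l_i}=1$ in each factor defines a section of the fibration of $\check\Dol_\eta$. Since $P_{v,l}=\bigoplus_bA_v(t^l\otimes u_l^b)$, the functor $\Psi$ sends its structure sheaf to the module $(A_vt^l/A_vt^l\fj)^\an$. This is locally free of rank one over $\A_{(\hbar,0)}$, so it is supported on all of $\Dol_\zeta$.
\end{example}

\section{Modules supported on the core}\label{sec:core}

From now on $\ep=(\hbar,0)$, so the algebras $A'_w$ are commutative. We use GAGA and Grothendieck's existence theorem for properly supported coherent sheaves on separated Deligne--Mumford stacks \cite{PY,Ol}.

\subsection{Additive hypertoric varieties inside the mirror}\label{sec:additive}
In one variable, for $j\in\HH$, the ring $A'_j$ is a polynomial ring over $\OO$. Its generators $u_{j-1/2}^{-1}$ and $u_{j+1/2}$ have product $q+j\hbar$. As before, these charts glue to a separated scheme on which each $u_l$ is a map to $\mathbb P^1$. Put
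\[
\cY=\Big[\bigcup_{w\in V_\eta}\Spec(A'_w/\fj)\Big/T\Big].
\]
This is a smooth Deligne--Mumford stack over $\OO$, with a map $q$ to $\Spec S$. An element $\gamma\in\Gamma$ shifts $q$ by $\hbar\gamma$. A coherent complex $N$ on $\cY$ has an analytification $N^\an$ on $(\Dolcov_\eta,\A_{(0,\hbar)})$.

Given $c\in\mathsf B$, choose $j\in\HH^n$ such that $c_i+k\hbar\neq0$ for all $k\in\HH\setminus\{j_i\}$. The functions $\sz_i=u_{j_i-1/2}^{-1}$ and $\sw_i=u_{j_i+1/2}$ in the $i$th factor identify $\Spec A'_j$ with $T^*\mathbb A^n$. Since $\sz_i\sw_i=q_i+j_i\hbar$, the ideal $\fj$ cuts out the level $\lambda+\hbar j|_\ft$ of the moment map.

\begin{definition}
Let $\fM^c$ be the additive hypertoric orbifold over $\K$ at this level, with stability parameter $\eta-j$. Thus a point is semistable if there is $w\in V_\eta$ such that $\sw_i\ne0$ whenever $w_i>j_i$, and $\sz_i\neq0$ whenever $w_i<j_i$.
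\end{definition}

\begin{lemma}\label{lem:local}
The stacks $\cY$ and $\fM^c$ are isomorphic over the local ring of $S\otimes\K$ at $c$.
\end{lemma}

\begin{proof}
In this local ring $q_i+k\hbar$ is a unit for all $k\ne j_i$. So in the $i$th factor, $u_l$ is a unit multiple of $\sw_i$ for $l>j_i$, and of $\sz_i^{-1}$ for $l<j_i$. Hence $A'_{w_i}$ becomes $A'_{j_i}[\sw_i^{-1}]$ if $w_i>j_i$, and $A'_{j_i}[\sz_i^{-1}]$ if $w_i<j_i$. The union of these charts is the semistable locus.
\end{proof}

In particular, $D^b_{\rm prop}\Coh(\fM^c)_c$ is the category of complexes on $\cY_\K$ with proper support over $c$. It does not depend on the choice of $j$.

\subsection{Proper supports}

\begin{lemma}\label{lem:proper}
The stack $\cY$ is separated. If $Z\subset\cY_\K$ is a closed substack which is proper over $\K$ and lies over a point of $\mathsf B$, then its closure in $\cY$ is proper over $\OO$.
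\end{lemma}

\begin{proof}
Let $\OO'$ be a discrete valuation ring over $\OO$, with fraction field $\K'$. Let $z$ be a $\K'$-point of some chart, with all $q_i(z)\in\OO'$. Let $f_i\colon\R\to(-\infty,\infty]$ have slope $\val u_l(z_i)$ on $[l-\half,l+\half]$. Infinite slopes mark the intervals where $f_i=\infty$. Successive slopes differ by $\val(q_i+k\hbar)\ge0$, for $k\in\HH$, so $f_i$ is convex.

The point $z$ is an $\OO'$-point of $\Spec A'_w$ exactly when $w$ minimizes $f=\sum f_i$ on $\R^n$. Replacing $z$ by $gz$, for $g\in T(\K')$, adds the linear function $\val g\in\ft_\R$ to $f$.

For separatedness, suppose that $z$ and $gz$ are $\OO'$-points of the charts $w,w'\in V_\eta$. Put $r=\val g$. Then $w_i$ minimizes $f_i$, and $w'_i$ minimizes $f_i$ plus a linear function of slope $r_i$. So $r_i(w'_i-w_i)\le0$ for all $i$. These numbers sum to zero, so they all vanish. If $r_i\neq0$, then $w_i=w'_i$ is a corner of $f_i$, so $i\in J(w)$. Genericity gives $r=0$, that is, $g\in T(\OO')$. This is the valuative criterion for separatedness.

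Now suppose that $\hbar$ is a nonzero nonunit of $\OO'$, and normalize $\val\hbar=1$. The Berkovich space of the coarse space of $Z$ is compact. Hence there are finitely many vertices $w^0$ and a constant $C$, independent of $\OO'$, with the following property. After a finite extension, each point of $Z(\K')$ lifts to a point $z$ of the slice at some $w^0$, with coordinates of valuation at least $-C$.

Since $Z$ lies over a point of $\mathsf B$, successive slopes of $f_i$ differ by at least a fixed $\delta>0$. So for a uniform constant $C'$ we have
\[
f(w)-f(w^0)\ge\tfrac\delta2|w-w^0|^2-C'|w-w^0| .
\]
Thus $f|_{V_\eta}$ attains its minimum, at a point $w$ in a fixed bounded set. By linear programming duality there is a rational $r\in\ft_\R$ such that $w$ minimizes $f+r$ on $\R^n$. After a finite extension we have $r=\val g$ with $g\in T(\K')$. Then $gz$ is an $\OO'$-point of the chart $w$.

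So there is a finite union of charts in which every such point of $Z$ extends. If instead $\hbar$ is a unit in $\OO'$, points extend because $Z$ is proper. It suffices to test the valuative criterion on points of a dense open substack. Hence the closure of $Z$ in this finite union is proper over $\OO$. It is then closed in $\cY$.
\end{proof}

Let $\mathsf P$ be the category of bounded coherent complexes on $\cY$ whose support is proper over $\OO$, with special fiber in $\{q=0\}$. Flat base change shows that $\mathsf P\otimes_\OO\K$ embeds fully faithfully in $D^b\Coh(\cY_\K)$. By Lemma \ref{lem:proper}, an $\hbar$-torsion-free coherent extension of a sheaf with proper support over $\mathsf B$ lies in $\mathsf P$. So by Lemma \ref{lem:local},
\begin{equation}\label{eq:blocks}
\mathsf P\otimes_\OO\K\simeq\bigoplus_{c\in\mathsf B}D^b_{\rm prop}\Coh(\fM^c)_c .
\end{equation}
For $N\in\mathsf P$ put $\iota(N)=\nu_*N^\an[\hbar^{-1}]$. This is a good complex on $\check\Dol_\eta$, supported on the core.

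\begin{lemma}\label{lem:surj}
Every good module $\cN$ on $\check\Dol_\eta$ supported on the core has the form $\iota(N)$.
\end{lemma}

\begin{proof}
Choose a lattice $\cN_0$, and let $\mathcal Z$ be the formal substack defined by its annihilator. The infinitesimal neighborhoods of the core are proper algebraic stacks. So by GAGA, $\mathcal Z$ is a proper flat formal algebraic stack over $\OO$.

We apply the reduced fiber theorem \cite{BLR} on a finite \'etale cover by affine charts. It gives a finite extension $\OO'$ of $\OO$ with the following property. The normalization $\mathcal Z'$ of $(\mathcal Z_{\OO'})_{\rm red}$ in its generic fiber is finite over $\mathcal Z$ and has reduced special fiber.

Consider a connected component of the induced $\Gamma$-cover of $\mathcal Z'$. Its special fiber is reduced and connected, with proper irreducible components. So that fiber has only constant functions. By flatness and completeness, every function on the component lies in $\OO'$. In particular $q$ is constant on it, with coordinates in the maximal ideal.

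It follows that on each compact set, $\nu^*\cN$ is killed by an ideal of finite codimension in $S\otimes\K$. So it is a locally finite sum $\bigoplus_{c\in\mathsf B}\cN_c$ of generalized eigensheaves for $q$. The group $\Gamma$ acts freely on $\mathsf B$, and cocompactly on the preimage of the core. A compact fundamental domain meets the supports of only finitely many $\cN_c$. Hence each $\cN_c$ has compact support, and the nonzero ones form finitely many orbits.

Thus $\cN$ is the sum of the $\nu_*\cN_c$ over representatives of these orbits. The image of $\nu^*\cN_0$ in $\cN_c$ is a lattice with compact support. By GAGA and the existence theorem, it is the analytification of a sheaf in $\mathsf P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $N,N'\in\mathsf P$, the map $R\Hom(N,N')\to R\Hom(N^\an,N'^\an)$ is a map of derived $\hbar$-complete complexes. Modulo $\hbar$ it is an isomorphism by GAGA, so it is an isomorphism. Since the supports are compact, we obtain
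\[
\Hom(\iota N,\iota N')=\bigoplus_{\gamma\in\Gamma}\Hom(N,\gamma N')\otimes_\OO\K .
\]
The group $\Gamma$ permutes the summands in \eqref{eq:blocks} freely. So $\iota$ is fully faithful on the sum over a set of representatives of $\mathsf B/\Gamma$. By Lemma \ref{lem:surj}, its image is the whole category of good complexes supported on the core.

Finally, $\Psi$ is an equivalence both over $B$ and over $B\setminus\{0\}$. So it matches the complexes supported on the two cores.
\end{proof}

\subsection{Tilting generators and simple modules}
Let $v$ be a vertex of $V_\zeta$. As $w$ varies, the modules $P_{v,w}/P_{v,w}\fj$ glue to a flat quasi-coherent sheaf $P_v$ on $\cY$, with an action of $A_v$.

\begin{lemma}\label{lem:formula}
For $N\in\mathsf P$, the equivariant $A_v$-module $H^k(\cY,P_v\otimes N)$ is finitely generated. Its analytification is the restriction to $U_v$ of $\nu^*\mathcal H^k\Psi(\nu_*N^\an)$.
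\end{lemma}

\begin{proof}
By the projection formula, $\nu^*\Psi(\nu_*N^\an)$ is the direct image of $\cP\otimes N^\an$ along $\Dolcov_\zeta\times\Dolcov_\eta\to\Dolcov_\zeta$. Pass to the slice at $v$. It is enough to treat a coherent $\bar A_v\otimes_\OO\cO_\cY$-module $M$ with support as in $\mathsf P$. We must show that its cohomology is finitely generated and commutes with analytification.

Suppose first that $M=\bar A_v\otimes E$ for a sheaf $E\in\mathsf P$. Finite generation is clear. The comparison map is a map of coherent complexes, and modulo $\hbar$ it is an isomorphism by GAGA. Every $M$ is a quotient of such a module, so the general case follows by descending induction on $k$.
\end{proof}

Now let $\phi=j=(\half,\dots,\half)$, $\lambda=-\hbar\phi|_\ft$ and $c=-\hbar\phi$. The moment map level is zero, so $\fM^c=\fM_\K$. Let $\ell(m)$ be the line bundle on $\fM_\K$ having $\sz^m$ as a rational section. It depends only on $m\in\Z^n/\Gamma$. Let $\Lambda\subset\Z^n/\Gamma$ be the image of $\bigcup_{v\in V_\zeta}I(v)$. It indexes the chambers of $V_\zeta/\Gamma$, and hence the components of the core. Put
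\[
\mathcal T=\bigoplus_{m\in\Lambda}\ell(-m),\qquad H=\operatorname{End}(\mathcal T).
\]
Up to a sign convention for $\zeta$, this is the tilting bundle of \cite{MW}.

We need its tilting property for all $T$. Let $\nabla\subset\ft_\R^*$ be the image of $[-\half,\half]^n$. Suppose a translate of $\nabla$ has no character on its boundary. Halpern-Leistner and Sam \cite[Theorem 3.2 and Corollary 4.2]{HLS} show that the characters in it give a tilting generator on $[(T^*\mathbb A^n)^{ss}/T]$, for any generic stability parameter. Its endomorphisms are the same as on $[T^*\mathbb A^n/T]$. By the argument of \v Spenko and Van den Bergh \cite[proof of Theorem 1.1]{SVdB}, it restricts to a tilting generator on $\fM_\K$. The new endomorphism ring is the quotient by the moment map equations.

The set $\Lambda$ consists of the characters in $\zeta+\nabla$, and by genericity none lies on the boundary. So $R\Hom(\mathcal T,-)$ identifies $D^b\Coh(\fM_\K)$ with the derived category of finitely generated $H$-modules.

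Grade $H$ by degree in $\sz,\sw$. Then $H_0=\K^\Lambda$, and $H$ is finite over the ring of functions on $\fM_\K$. So $D^b\Coh(\fM_\K)_o$ is generated by the complexes $N_m$, for $m\in\Lambda$, which correspond to the one-dimensional $H_0$-modules. They are the simple objects of the $t$-structure defined by $\mathcal T$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $N\in D^b\Coh(\fM_\K)_o$, and put $E_m=H^k(\fM_\K,\ell(m)\otimes N)$. Over the local ring at $c$, every chart is open in the chart $j$. So by Lemma \ref{lem:P}(1), the sheaf $P_v$ is there a sum of line bundles $\ell(m(a))$, with generators $e_a=t^a_{m(a)}\otimes u^{m(a)}$. Here $m(a)_i$ is $\max I(v_i)$ if $a_i\ge1$, and $\min I(v_i)$ if $a_i\le0$.

By Lemma \ref{lem:formula}, the module $\mathcal H^k\Psi\iota(N)$ is given on $U_v$ by
\[
\bigoplus_{a\in\Z^n}E_{m(a)}\,e_a .
\]
The action is read off one variable at a time. The element $q$ acts on $e_a$ by $\sz\sw+(a-\half)\hbar$. If $v\in\HH$, then
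\[
ye_a=e_{a+1}\ \ (a\ge1),\qquad xe_a=e_{a-1}\ \ (a\le0),\qquad ye_0=\sz e_1,\qquad xe_1=\sw e_0 .
\]

Take $N=N_m$. Then only $k=0$ contributes, $E_m=\K$ is the only nonzero space, and $\sz,\sw$ act by zero. So $\nu^*\Psi\iota(N_m)$ is a direct sum over the lifts of $m$ to $\Z^n$, and $\Gamma$ permutes the summands freely.

The summand of a lift $m$ vanishes on $U_v$ unless $m\in I(v)$. In that case it is given by the exterior product over $i$ of the modules
\[
\begin{cases}
A_{v_i}/A_{v_i}y & \text{if } v_i=m_i+\half,\\
A_{v_i}/A_{v_i}x & \text{if } v_i=m_i-\half,\\
A_{v_i}/A_{v_i}(q+\half\hbar) & \text{otherwise,}
\end{cases}
\]
with $\hbar$ inverted. These glue to a line bundle on the toric component indexed by $m$, regarded as a twisted D-module and microlocalized. Its direct image in $\Dol_\zeta$ is the module $\mathcal L_m$. This is the definition of \cite{MW}, and we use the same one for orbifolds.

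Hence $\Psi\iota(N_m)\cong\mathcal L_m$. Since $\Psi\iota$ is fully faithful, it identifies the triangulated categories generated by these objects. It also matches the simple objects of the two $t$-structures.
\end{proof}

We end with a question about convergence. The formulas defining $\cY$ make sense for numerical values of $\hbar$. In the basic case with $\hbar=1$, put $s=\sz\sw$. The functions
\[
X=\frac{\sw}{s!},\qquad Y=\frac{2\pi i\,e^{\pi is}\,\sz}{(-s)!}
\]
are invariant under $\Gamma$ and satisfy $1+XY=e^{2\pi is}$. So they define a map to the basic multiplicative hypertoric variety, which is the mirror in \cite{GMW}. It would be interesting to prove a version of Theorem \ref{thmA} for numerical $\hbar$ which contains both equivalences.

\end{document}
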